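\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\MM}{\mathfrak M}
\newcommand{\KK}{\mathbb K}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pbar}{\overline p}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Dense nonregular projections from a single matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A projection $p$ in the double dual of a $C^*$-algebra $\A$ is
\emph{regular} when $\norm{xp}=\norm{x\pbar}$ for all $x\in\A$, where
$\pbar$ is its closure. Akemann and Eilers showed that this can fail for an
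open and dense projection, even in a simple $AF$ algebra.

We prove their theorem, for all three of their algebras at once, by taking
the range projection of one explicit matrix. The verification comes down to
the fact that $|t|/t$ has no limit at zero. The same device gives an open,
dense and nonregular projection for every separable, simple, non-elementary
$C^*$-algebra, including the $2^\infty$ UHF algebra.
\end{abstract}

\section{Introduction}

Let $b$ be a positive element of norm one in a $C^*$-algebra $\A$. The
formula
\[
\norm{x}_b=\lim_{n\to\infty}\norm{xb^{1/n}x^*}^{1/2}
\]
defines a norm on $\A$ exactly when $b$ is not a zero-divisor. Must it then
be the norm we started with? If $p\in\A^{**}$ is the range projection of $b$,
then $\norm{x}_b=\norm{xp}$, so we are asking whether a certain \emph{open}
and \emph{dense} projection is \emph{regular}.

Regularity goes back to Tomita \cite{To}, and its basic theory is due to
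Effros \cite{Ef} and Akemann \cite{A1,A2}; see \cite{Br} for variants.
Following work of Peligrad and Zsid\'o \cite{PZ}, Akemann and Eilers
\cite{AE} took up three questions:
\begin{itemize}
\item[(I)] Does density force an open projection to be regular?
\item[(II)] Does simplicity of $\A$ do so?
\item[(III)] Do the two conditions together?
\end{itemize}
Their main theorem answers all three in the negative. It provides open, dense
and nonregular projections for $C([0,1],\KK)$, for $C(M,\KK)$ with $M$ the
Cantor set, and for the stabilization of the $2^\infty$ UHF algebra $\MM$.
They build a field of unit vectors with prescribed weak limits at a dense set
of points, determine the atomic part of the closure of the associated
projection, and move the complement of that closure into
$(\MM\otimes\KK)^{**}$.

Related constructions have appeared since. The closest is that of Kaad and
Skeide \cite{KS}, who found a bounded functional on a Hilbert
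$C[0,1]$-module whose graph has zero orthogonal complement. They attach an
infinite sequence of functions to each point of a countable dense set and
argue through a failure of uniform convergence; regularity and simple
algebras are not their subject. Manuilov \cite[Sections 2--3]{Ma} compares
notions of largeness for right ideals of $C([0,1],\KK)$ by means of a
diagonal matrix whose $n$th entry jumps at the $n$th point of a dense
sequence. He traces his example to \cite{KS} and to Akemann and Bice
\cite[Example 4]{AB}.

We borrow several ideas from these papers. Singularities of summable size on
a dense set, and the use of the diagonal expectation of $\MM$, come from
\cite{AE}. Graphs are used in \cite{KS}, and one coordinate for each singular
point in \cite{Ma}. What we add is the choice of a single element
\[
v=h+k|h|,
\]
with $h$ self-adjoint and $k$ small, whose range projection is the example.
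This projection is automatically open. One algebraic identity gives the norm
estimate, and density follows on comparing two one-sided limits. There is no
partition of unity, no analysis of weak or uniform convergence, no atomic
representation, and no transfer between double duals.

The theorem of Akemann and Eilers is Theorem \ref{main} below. After proving
it we use the same formula to settle (II) and (III) for every separable
simple $C^*$-algebra. This includes $\MM$ itself, for which
\cite[Section 3.4]{AE} gives a nonregular open projection but leaves open the
existence of a dense one. All references to \cite{AE} are to the arXiv version
of June 2000.

\section{Preliminaries}

\subsection{Notation}\label{notation}

We regard $\A$ as a subalgebra of $\A^{**}$, acting in the universal
representation. A projection in $\A^{**}$ is \emph{open} if it is the strong
limit of an increasing net in $\A_+$, and \emph{closed} if its complement is
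open (see \cite[3.11]{Pe}). The \emph{closure} $\pbar$ is the least closed
projection above $p$. We call $p$ \emph{dense} if $\pbar=1$, and
\emph{regular} if $\norm{xp}=\norm{x\pbar}$ for every $x\in\A$. Thus a dense
projection $p$ is nonregular as soon as $\norm{cp}<\norm{c}$ for one
$c\in\A$.

We write $\KK$ for the compact operators on $\ell^2$, with matrix units
$e_{ij}$ $(i,j\geq0)$, and $M\subseteq[0,1]$ for the middle-thirds Cantor
set. In $\MM=\overline{\bigcup_n\mathbf M_{2^n}}$ the diagonal matrices
generate a unital copy of $C(\{0,1\}^{\mathbb N})\cong C(M)$. Deleting
off-diagonal entries extends by continuity to a conditional expectation
$E:\MM\to C(M)$. It is faithful because it preserves the faithful trace of
$\MM$.

\subsection{Range projections}

For $v\in\A$, let $[v]\in\A^{**}$ be the projection onto the closure of the
range of $v$. For $x\in\A^{**}$ we have $x[v]=0$ if and only if $xv=0$.

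\begin{lemma}\label{range}
Let $v\in\A$ and $p=[v]$. Then $p$ is open, and $1-\pbar$ is a strong limit
of elements $x\in\A_+$ with $xv=0$. In particular, $p$ is dense if $xv=0$ has
no nonzero solution in $\A$.
\end{lemma}

\begin{proof}
We may scale so that $\norm{v}\leq1$, and then $(vv^*)^{1/n}\nearrow p$. The
open projection $1-\pbar$ is the limit of an increasing net in $\A_+$. Each
member $x$ of this net satisfies $0\leq x\leq1-p$, so $xv=0$.
\end{proof}

\section{Open, dense and nonregular projections}

Sections \ref{estimate} and \ref{stable} contain the whole proof of the
theorem of Akemann and Eilers. Section \ref{general} extends the theorem and
is independent of Section \ref{stable}.

\subsection{A norm estimate}\label{estimate}

\begin{lemma}\label{tilt}
Let $c,h,k\in\A$ satisfy $h=h^*$ and $ch=hk=0$, and put $v=h+k|h|$. Then
$\norm{c[v]}\leq\norm{ck}$.
\end{lemma}

\begin{proof}
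Let $s=\operatorname{sgn}(h)\in\A^{**}$, where $\operatorname{sgn}(0)=0$.
Then $sh=|h|$ and $sk=0$, so $sv=|h|$ and
\[
cv=ck|h|=cksv.
\]
Hence $c[v]=cks[v]$, and $\norm{s[v]}\leq1$.
\end{proof}

\subsection{Dense nonregularity in stable algebras}\label{stable}

Let $(\Omega,\B,E)$ be any one of
\[
([0,1],\,C[0,1],\,\mathrm{id}),\qquad (M,\,C(M),\,\mathrm{id}),\qquad
(M,\,\MM,\,E).
\]
In each case $E:\B\to C(\Omega)$ is linear, $E(yf)=E(y)f$ for $y\in\B$ and
$f\in C(\Omega)$, and $E(y^*y)=0$ only if $y=0$.

Fix a dense sequence $(t_n)_{n\geq1}$ in $\Omega$ such that $\Omega$
accumulates at each $t_n$ from both sides. (In $M$, use points whose ternary
expansion has infinitely many $0$'s and infinitely many $2$'s.) Given
$\eps>0$, put $\eps_n=2^{-n}\eps$ and $h_n(t)=2^{-n}(t-t_n)$. Define elements
of $\B\otimes\KK$ by
\[
c=1\otimes e_{00},\qquad
h=\sum_{n\geq1}h_n\otimes e_{nn},\qquad
k=\sum_{n\geq1}\eps_n1\otimes e_{0n};
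\]
both series converge absolutely. Our matrix is
\[
v=h+k|h|=
\begin{bmatrix}
0&\eps_1|h_1|&\eps_2|h_2|&\cdots\\
0&h_1&0&\cdots\\
0&0&h_2&\\
\vdots&\vdots&&\ddots
\end{bmatrix}.
\]

\begin{proposition}\label{kernel}
If $x\in\B\otimes\KK$ and $xv=0$, then $x=0$.
\end{proposition}

\begin{proof}
Let $(y_0,y_1,\dots)$ be a row of $x$. Its product with column $n$ of $v$ is
\begin{equation}\label{column}
\eps_ny_0|h_n|+y_nh_n=0\qquad(n\geq1).
\end{equation}
Multiply on the left by $y_0^*$ and apply $E$. The continuous functions
$f=E(y_0^*y_0)$ and $g_n=E(y_0^*y_n)$ then satisfy $\eps_nf|h_n|+g_nh_n=0$,
that is,
\[
g_n(t)=\eps_nf(t)\quad\text{for }t<t_n,\qquad
g_n(t)=-\eps_nf(t)\quad\text{for }t>t_n.
\]
Letting $t\to t_n$ from both sides gives $f(t_n)=0$. The $t_n$ are dense, so
$f=0$ and $y_0=0$.

Now \eqref{column} gives $E(y_n^*y_n)h_n=0$. So $E(y_n^*y_n)$ vanishes off
$t_n$, hence everywhere, and $y_n=0$. Thus every row of $x$ is zero.
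\end{proof}

\begin{theorem}[Akemann--Eilers {\cite[Theorems 3.5 and 3.9]{AE}}]\label{main}
Each of $C([0,1],\KK)$, the $AF$ algebra $C(M,\KK)$ and the simple $AF$
algebra $\MM\otimes\KK$ has an open, dense and nonregular projection.
\end{theorem}

\begin{proof}
These are the three algebras $\B\otimes\KK$. Take $\eps<1$. The projection
$[v]$ is open and dense by Lemma \ref{range} and Proposition \ref{kernel}.
Since $ch=hk=0$, Lemma \ref{tilt} gives
$\norm{c[v]}\leq\norm{k}\leq\eps<1=\norm{c}$.
\end{proof}

\begin{remark}
The positive, norm one element $b=vv^*/\norm{v}^2$ is not a zero-divisor, and
$\norm{c}_b\leq\eps<\norm{c}$. This is a direct example of the kind wished for
in the introduction of \cite{AE}.

In \cite[Section 2.3]{AE} this conclusion is written $0<\tau(b)<1$, where
$\tau(b)=\inf_{\norm{x}=1}\norm{x}_b$ and ``$\tau(b)>0$'' is taken to mean
that $b$ is not a zero-divisor. It has to be read in that way, since the
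infimum itself is zero whenever it is less than one \cite[Section 8]{AB}.
\end{remark}

\subsection{Dense nonregularity in separable simple algebras}\label{general}

The matrix units can be replaced by orthogonal positive elements, and the
points $t_n$ by limits of states. Call an element \emph{full} if it lies in
no proper closed ideal, and a nonzero projection $q\in\A$ \emph{minimal} if
$q\A q=\mathbb Cq$. We use the standard fact that an infinite-dimensional
$C^*$-algebra contains a sequence of mutually orthogonal positive elements of
norm one. If $\A$ has no minimal projections, this applies to each of its
nonzero hereditary subalgebras, for a finite-dimensional one would contain a
minimal projection of $\A$.

\begin{theorem}\label{full}
Let $\A$ be a separable $C^*$-algebra without minimal projections. Suppose
that $c,a_1,a_2,\dots$ are mutually orthogonal positive elements of norm one,
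and that each $a_n$ is full. Then for every $\eps>0$ there is an open and
dense projection $q\in\A^{**}$ with $\norm{cq}\leq\eps$.
\end{theorem}

\begin{proof}
\textsc{Step 1. Choice of states.}
Let $(y_n)_{n\geq1}$ be dense in the set of positive elements of norm one. As
$a_n$ is full, there is $w_n\in(y_n-\frac12)_+\A a_n$ of norm one. Put
$g_n=w_n^*y_nw_n\in a_n\A a_n$. Then $g_n\geq\frac12w_n^*w_n$, so
$(g_n-\frac14)_+\neq0$. In the hereditary subalgebra generated by
$(g_n-\frac14)_+$, choose mutually orthogonal positive elements $f_{nj}$
$(j\geq1)$ of norm one. They lie in $\overline{a_n\A a_n}$ and satisfy
\[
f_{nj}\leq[(g_n-\tfrac14)_+]\leq4g_n.
\]
Choose states $\phi_{nj}$ of $\A$ with $\phi_{nj}(f_{nj})=1$. By separability
we may pass to a subsequence in $j$ and assume that $\phi_{nj}$ converges
weak$^*$ to a positive functional $\phi_n$ of norm at most one. Then
\begin{equation}\label{quarter}
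\phi_n(w_n^*y_nw_n)\geq\tfrac14.
\end{equation}

\noindent\textsc{Step 2. The element $v$.}
Put $\eps_n=2^{-n}\eps$ and
\[
h=\sum_{n,j\geq1}(-1)^j2^{-n-j}f_{nj},\qquad
k=\sum_{n\geq1}\eps_ncw_n,\qquad v=h+k|h|,\qquad p=[v].
\]
We have $ch=hc=0$, hence $hk=0$, and Lemma \ref{tilt} gives
$\norm{cp}\leq\eps$.

\smallskip
\noindent\textsc{Step 3. If $x\in\A$ and $xv=0$, then $xc=0$.}
All the $f_{nj}$ are mutually orthogonal, and $w_mf_{nj}=0$ for $m\neq n$.
Therefore
\[
0=2^{n+j}xvf_{nj}=\bigl(\eps_nxcw_n+(-1)^jx\bigr)f_{nj}^2.
\]
Fix $n$ and write $z_\pm=\eps_nxcw_n\pm x$. Since $f_{nj}$ fixes the GNS
vector of $\phi_{nj}$, we get $\phi_{nj}(z_+^*z_+)=0$ for even $j$ and
$\phi_{nj}(z_-^*z_-)=0$ for odd $j$. So both $z_+$ and $z_-$ lie in the left
kernel $\{z:\phi_n(z^*z)=0\}$, and so does their sum $2\eps_nxcw_n$. With
$y=cx^*xc$, this says that $\phi_n(w_n^*yw_n)=0$ for all $n$.

If $y\neq0$, scale $x$ so that $\norm{y}=1$. Then \eqref{quarter} gives
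$\norm{y_n-y}\geq\frac14$ for all $n$, contrary to the density of $(y_n)$.
Hence $xc=0$.

\smallskip
\noindent\textsc{Step 4. Conclusion.}
By Step 3 and Lemma \ref{range}, $(1-\pbar)c=0$. The projection
$q=p+(1-\pbar)$ is open, being a sum of two orthogonal open projections. It is
dense, because its closure dominates both $\pbar$ and $1-\pbar$. Finally
$\norm{cq}=\norm{cp}\leq\eps$.
\end{proof}

Recall that $\A$ is \emph{elementary} if it is isomorphic to the compact
operators on some Hilbert space, and that a simple $C^*$-algebra with a
minimal projection is elementary.

\begin{corollary}\label{simple}
For a nonzero separable simple $C^*$-algebra $\A$, the following are
equivalent:
\begin{itemize}
\item[(i)] $\A$ is elementary.
\item[(ii)] Every open projection in $\A^{**}$ is regular.
\item[(iii)] Every open and dense projection in $\A^{**}$ is regular.
\end{itemize}
In particular, $\MM$ has an open, dense and nonregular projection.
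\end{corollary}

\begin{proof}
If $\A$ is elementary, every projection in $\A^{**}=\mathbb B(H)$ is the
increasing limit of its finite-rank subprojections. So all projections are
open, hence all are closed and regular. Thus (i) implies (ii), which clearly
implies (iii).

If $\A$ is not elementary, it is infinite-dimensional and has no minimal
projections. It therefore contains an orthogonal sequence of positive elements
of norm one, and these are full by simplicity. Theorem \ref{full} shows that
(iii) fails.
\end{proof}

\begin{remark}
Theorem \ref{full} also applies to $C(\Omega,\KK)$ for every nonempty compact
metric space $\Omega$ without isolated points, with $c=1\otimes e_{00}$ and
$a_n=1\otimes e_{nn}$. Together with Corollary \ref{simple}, this is a second
proof of Theorem \ref{main}, which uses no conditional expectation.

Separability cannot be dropped. A factor of type II$_1$ is a simple
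non-elementary $C^*$-algebra, and all open projections of a von Neumann
algebra are regular \cite{A1}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A1} C.~A. Akemann, \emph{The general Stone--Weierstrass problem},
J. Funct. Anal. \textbf{4} (1969), 277--294.

\bibitem{A2} C.~A. Akemann, \emph{Left ideal structure of $C^*$-algebras},
J. Funct. Anal. \textbf{6} (1970), 305--317.

\bibitem{AB} C.~A. Akemann and T. Bice, \emph{Hereditary $C^*$-subalgebra
lattices}, Adv. Math. \textbf{285} (2015), 101--137; arXiv:1410.0093.

\bibitem{AE} C.~A. Akemann and S. Eilers, \emph{Regularity of projections
revisited}, J. Operator Theory \textbf{48} (2002), 515--534;
arXiv:math/0006132.

\bibitem{Br} L.~G. Brown, \emph{Nearly relatively compact projections in
operator algebras}, arXiv:1406.3651.

\bibitem{Ef} E.~G. Effros, \emph{Order ideals in a $C^*$-algebra and its
dual}, Duke Math. J. \textbf{30} (1963), 391--411.

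\bibitem{KS} J. Kaad and M. Skeide, \emph{Kernels of Hilbert module maps: a
counterexample}, arXiv:2101.03030.

\bibitem{Ma} V. Manuilov, \emph{On large submodules in Hilbert
$C^*$-modules}, arXiv:2402.07288.

\bibitem{Pe} G.~K. Pedersen, \emph{$C^*$-algebras and their automorphism
groups}, Academic Press, London, 1979.

\bibitem{PZ} C. Peligrad and L. Zsid\'o, \emph{Open projections of
$C^*$-algebras: comparison and regularity}, Operator Theoretical Methods
(Timi\c{s}oara, 1998), Theta, Bucharest, 2000, 285--300.

\bibitem{To} M. Tomita, \emph{Spectral theory of operator algebras I},
Math. J. Okayama Univ. \textbf{9} (1959), 63--98.

\end{thebibliography}
\end{document}
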